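# Vacuum Decay and Dark Matter from Anomaly Cancellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study theories where baryon number is a local symmetry and anomaly cancellation provides a Majorana dark matter candidate, $\chi$. The anomaly-cancelling fermions can make the vacuum decay through field values close to the vacuum itself. At leading order, a lifetime longer than the age of the universe requires $\sum_i M_i^4-\frac32M_{Z_B}^4\le 29.6\,M_s v^3$. Here the sum runs over Weyl fermions, $M_s$ is the larger of the two Higgs masses and $v$ is the total vacuum expectation value. This holds for any fermion content, Yukawa couplings and Higgs mixing, and it excludes benchmarks used in recent LHC studies. For thermal dark matter away from the $Z_B$ resonance and without coannihilation, it gives $M_\chi\le1.7\text{ TeV}\,(M_s/200\text{ GeV})^{2/5}$ when the new scalar has baryon number three. For a 500 GeV Higgs this lowers the published limit from 34 TeV to 2.5 TeV. The gauge boson and all the new fermions are then also confined to a few TeV.

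## I. INTRODUCTION

The Standard Model (SM) has no dark matter (DM) candidate, and it conserves baryon number only by accident. These two facts become related when baryon number is gauged. New fermions are needed to cancel the anomalies, and in the simplest theories one of them is neutral and stable [1–3].

Butterworth, Debnath, Fileviez Pérez and Yeh [4] confronted these theories with collider, relic density and direct detection data. They found an open region with a leptophobic gauge boson $Z_B$ below about 500 GeV and a light "Cucuyo" Higgs $h_B$, which can decay mainly into photons. The other new fermions were placed at 1 TeV or above. For later studies see Refs. [5–7].

These theories are testable because the relic density bounds their mass scale. Using perturbativity, Ref. [8] obtained $M_\chi\le34$ TeV for $M_{h_B}=500$ GeV. This limit comes from the non-resonant region, where $\chi\chi\to Z_Bh_B$ dominates. Refs. [4, 8] impose vacuum stability at tree level.

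Heavy fermions are known to destabilize a Higgs potential [9]. The closest work to ours is by Ohmer and Patel [10]. In one model, with degenerate fermions, they required the running quartic coupling to stay positive up to the fermion masses, and found
$$M_F\lesssim0.86\,(M_{Z_B}M_{h_B}/g_B)^{1/2}.\tag{1}$$
They left the metastability analysis open. Eq. (1) is numerically more restrictive than our bound in the region of interest. It cannot by itself exclude a spectrum, however, because vacua that violate it can outlive the universe, as we show in Section III C.

In this article we derive a condition that is necessary. We bound the tunneling action from above in closed form, for arbitrary fermion content, and show that the result is sharp to within 20% in the masses. We combine it with a lower bound on the number of new fermions and an upper bound on the annihilation rate. This lowers the non-resonant limit on the DM mass by more than an order of magnitude. Every number below follows from the closed formulas in the text.

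Section II counts the new fermions and Section III derives the lifetime bound. Section IV applies it to the LHC scenarios, and Section V to the relic density. Section VI discusses the prospects and the cases not covered, and Section VII summarizes. The annihilation amplitudes are in the Appendix.

## II. NEW FERMIONS FROM ANOMALY CANCELLATION

The gauge group is $G_{SM}\otimes U(1)_B$. The scalars are the SM doublet $H$ and a singlet $S_B$ with baryon number $n_B$. Their vacuum expectation values are $v_0/\sqrt2$ and $v_B/\sqrt2$, and $M_{Z_B}=n_Bg_Bv_B$. With the labels of Ref. [4], the known models with a DM candidate are:

- Model I [3]: $n_B=3/2$, with a triplet, a charged Dirac singlet and $\chi$.
- Model II [1]: $n_B=3$, with a Dirac doublet, a charged Dirac singlet and two neutral singlets.
- Model III [2]: $n_B=3$, with a Dirac doublet, a triplet and $\chi$.

We do not choose among them. We assume only that the new fermions have no bare masses and that their mass matrix is non-singular at $v_0=0$. Yukawa couplings to $H$ are allowed. Model I contains one more scalar, and our results apply to it when that scalar is weakly coupled to $S_B$.

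Write all new fermions as left-handed fields, and let $N$ be the number of Weyl components. For each SM representation, choose a non-zero term in the determinant of the mass matrix, or in its Pfaffian if the representation is pseudoreal. This term assigns to each multiplet $i$ a partner $i'$ in the conjugate representation, with
$$B_i+B_{i'}=s_in_B,\qquad s_i=\pm1 .$$
Multiplets that are not real come in pairs with a common sign.

The SM contributes $0$ to the gravitational anomaly of $U(1)_B$ and $3/2$ to the $SU(2)_L^2U(1)_B$ anomaly. Summing over components, the two cancellation conditions become
$$\sum s=0,\qquad \sum s\,T_3^2=-3/n_B .\tag{2}$$

The second condition requires a multiplet charged under $SU(2)_L$. This supplies at least three components of one sign, and the first condition then requires three of the other sign.

For $n_B=3$ one can say more. A multiplet of integer isospin $j$ has $\sum T_3^2=2(1^2+\dots+j^2)$, which is even. Since Eq. (2) requires $-1$, a multiplet of half-integer isospin must be present. It is not real, so with its partner it supplies at least four components of one sign. Therefore
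$$N\ge8\quad(n_B=3),\qquad N\ge6\quad(n_B=3/2).\tag{3}$$
The three models above saturate these bounds.

## III. VACUUM DECAY AND LOCAL BARYON NUMBER

### A. The Effective Potential

Consider the ray in field space on which both scalars equal $t$ times their vacuum values. The kinetic term on this ray is $\frac12v^2(\partial t)^2$, where
$$v^2=v_B^2+v_0^2 .$$
Every fermion and gauge boson mass is exactly $t$ times its physical value, whatever the Yukawa matrices are. The one-loop potential [11] therefore has the form $c_0+c_2t^2+c_4t^4-B\,t^4\ln t^2$, with
$$B=\frac{\Sigma_4}{32\pi^2},\qquad \Sigma_4=\sum_{\rm Weyl}M_i^4-\frac32\sum_{\rm vectors}M_V^4 .\tag{4}$$
The SM part of $\Sigma_4$ is $+0.005\text{ TeV}^4$, and dropping it is conservative. Scalar fluctuations belong to the prefactor of the decay rate.

We fix the three constants by $V(1)=V'(1)=0$ and $V''(1)=\mu^2v^2$. In terms of the Higgs masses and the mixing angle $\theta_B$,
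$$\mu^2v^2=M_{h_B}^2(v_B\cos\theta_B+v_0\sin\theta_B)^2+M_h^2(v_0\cos\theta_B-v_B\sin\theta_B)^2 .$$
For any mixing angle,
$$\mu\le M_s\equiv\max(M_h,M_{h_B}).$$
The potential is then
$$V(t)=A(t^2-1)^2-B\,f(t),\qquad A=\frac{\mu^2v^2}{8},\tag{5}$$
$$f(t)=t^4\left(2\ln t-\tfrac32\right)+2t^2-\tfrac12 .$$
It contains only physical quantities and no renormalization scale.

At $t=1$ one has $f=f'=f''=0$, $f'''=16$ and $f''''=64$, while $f^{(5)}=48/t$. For $\delta=t-1\ge0$, Taylor's theorem gives
$$\tfrac83(\delta^3+\delta^4)\le f\le\tfrac83(\delta^3+\delta^4)+\tfrac25\delta^5 .\tag{6}$$
The fermions thus generate a negative cubic term. When $h_B$ is light, this term overcomes the mass term close to the vacuum.

### B. The Lifetime Bound

The probability that a bubble has nucleated in our past light cone is of order $(S/2\pi)^2(\mu/H_0)^4e^{-S}$, where $S$ is the least bounce action [12]. For $\mu\gtrsim10$ GeV, the survival of our vacuum requires
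$$S\ge S_c=400 .\tag{7}$$

We use the variational characterization of Coleman, Glaser and Martin, which holds also for several fields [13]. For a configuration that tends to the false vacuum at infinity, let $T$ and $U$ be the kinetic and potential parts of the Euclidean action. Then
$$S=\inf_{U<0}\frac{T^2}{4|U|}.\tag{8}$$
Any trial configuration therefore gives an upper bound on $S$. Straight paths and Gaussian bubbles have been used for tunneling before, for example in Refs. [14, 15].

Take $t=1+a\,e^{-r^2/R^2}$ with $a>0$. Then $\int d^4x\,\delta^n=\pi^2R^4a^n/n^2$. For $\Sigma_4>0$, Eqs. (5) and (6) give
$$T=\frac{\pi^2}{2}v^2a^2R^2,\qquad U\le\pi^2R^4a^2\left[A\Big(1+\frac{4a}9+\frac{a^2}{16}\Big)-B\Big(\frac{8a}{27}+\frac{a^2}6\Big)\right].$$
The radius cancels in Eq. (8). Whenever the denominator below is positive,
$$S\le\frac{2\pi^4v^4a^2}{\Sigma_4\left(\frac{8a}{27}+\frac{a^2}{6}\right)-4\pi^2M_s^2v^2\left(1+\frac{4a}{9}+\frac{a^2}{16}\right)} .\tag{9}$$
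Only the potential at $1\le t\le1+a$ has been used. Eq. (9) holds however the theory is completed at larger field values.

Combining Eqs. (7) and (9), a viable spectrum must satisfy, for every $a$,
$$\Sigma_4\le\frac{4\pi^2M_s^2v^2\left(1+\frac{4a}{9}+\frac{a^2}{16}\right)+2\pi^4a^2v^4/S_c}{\frac{8a}{27}\left(1+\frac{9a}{16}\right)} .\tag{10}$$

Now choose $a=\sqrt{2S_c}\,M_s/(\pi v)\simeq9M_s/v$. The numerator becomes $4\pi^2M_s^2v^2(2+4a/9+a^2/16)$. The bracket is at most $2(1+9a/16)$ as long as $a\le10.8$, that is, for $M_s\le1.2\,v$. We obtain
$$\boxed{\ \sum_iM_i^4-\frac32M_{Z_B}^4\ \le\ \frac{27\pi^3}{\sqrt{2S_c}}\,M_sv^3=29.6\,M_sv^3\ }\tag{11}$$
where the sum runs over the $N$ new Weyl fermions. The field moves by only $9M_s$ in this bubble.

When $M_s/v$ is not small, a stronger result can follow from $a=2$:
$$\Sigma_4\le67.1\,M_s^2v^2+1.55\,v^4 .\tag{12}$$

### C. Sharpness of the Bound

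We now bound $S$ from below, using an idea close to that of Ref. [16]. Let $H$ be decoupled from the new sector, so that the problem has one field, with $v=v_B$ and $\mu=M_{h_B}$. Write $\Sigma_4=q\,\mu v^3$ with $q>0$.

For $t<1$ one has $f<0$, and so $V>0$. For $0<\delta\le1$, Eq. (6) gives
$$-\frac{V}{\delta^4}\le\frac{8B/3-4A}{\delta}-\frac{4A}{\delta^2}+\frac{46B}{15}-A\le\frac{4B^2}{9A}+\frac{26B}{15},$$
where the last step maximizes over $1/\delta$. Hence $V\ge-\lambda(v\delta)^4/4$, with
$$\lambda=\frac{q^2}{72\pi^4}+\frac{13\,q}{60\pi^2}\,\frac{\mu}{v}.$$
Continue the potential beyond $t=2$ in any way that respects this inequality, for example as a constant. The sharp Sobolev inequality [17],
$$\int\varphi^4\le\frac{3}{32\pi^2}\Big(\int(\partial\varphi)^2\Big)^2,$$
inserted in Eq. (8) with $\varphi=v\delta$, gives $S\ge8\pi^2/(3\lambda)$.

For $q\le15$ and $\mu\le v/10$ one finds $\lambda\le0.0651$, and therefore $S>400$. In this range the bubble used for Eq. (11) stays below $t=2$. No argument restricted to those field values can then lower the constant 29.6 below 15. The corresponding uncertainty in the masses is a factor $(29.6/15)^{1/4}=1.19$.

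For $\mu/v\to0$ the potential is cubic and the action is known numerically [14]. It corresponds to a constant of 28.2, within 5% of ours.

For eight degenerate fermions, Eq. (1) reads $\sum_iM_i^4\lesssim4\pi^2\mu^2v^2$. This corresponds to $q\lesssim4$ when $\mu\le v/10$. Spectra with $4<q\le15$ violate Eq. (1), yet they can be long-lived. The lifetime limits the masses by $(\mu v^3)^{1/4}$, rather than by $(\mu v)^{1/2}$.

### D. Higher-Order Corrections

We work at leading order in the counting where the quartic couplings are comparable to the one-loop terms. In this counting the bounce of the potential in Eq. (5) gives the leading, gauge-independent exponent [18].

The stationary radius of our trial bubble is $R=2\sqrt{\bar S}/(\pi va)$, where $\bar S$ is the right-hand side of Eq. (9). When Eq. (11) is saturated, $R\simeq\sqrt2/M_s$. Inside the excluded region one can lower $a$ until $\bar S$ is just below $S_c$, which makes the bubble larger. The derivative expansion is therefore controlled by $M_s^2/M_i^2$. Fields lighter than $M_s$ contribute very little to $\Sigma_4$.

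The fermions multiply the kinetic term by approximately $1-\sum_iM_i^2\ln t/(8\pi^2v^2)$, which favors the decay. This term, its gauge analogue and the two-loop potential are of order 10% or less at the limits found in Section V.

Our bounds refer to the renormalizable theory. For small $a$, an operator $c\,|S_B|^6/\Lambda_{UV}^2$ shifts $\Sigma_4$ by $-12\pi^2c\,v_B^6/\Lambda_{UV}^2$. It can be ignored when this shift is small compared with the right-hand side of Eq. (11).

## IV. CONSTRAINTS ON THE LHC SCENARIOS

Table I applies Eq. (9) to the spectra used in Refs. [4, 6] to compute the Cucuyo Higgs decays. In Ref. [4] the doublets and the triplet of Model III are at 1 TeV. In Ref. [6] the charged singlet of Model I is at 1 TeV and the triplet is at 800 GeV.

| Scenario | $g_B$ | $M_{Z_B}$ (GeV) | $v^2$ (TeV$^2$) | $\Sigma_4$ (TeV$^4$) | $a$ | $S$ at most |
|---|---|---|---|---|---|---|
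| Ref. [4], Fig. 4a | 0.15 | 200 | 0.258 | 7.0 | 1/2 | 4 |
| Ref. [4], Fig. 4b | 0.15 | 500 | 1.295 | 6.9 | 2 | 310 |
| Ref. [6], Fig. 11 | 0.25 | 300 | 0.70 | 3.2 | 2 | 230 |

*TABLE I. Upper bounds on the bounce action, valid for all $M_{h_B}\le200$ GeV. A viable vacuum needs $S\ge400$.*

All three vacua are too short-lived throughout the mass range where $h_B\to\gamma\gamma$ can dominate. In the first case there is essentially no barrier, and the conclusion would survive even if higher orders halved $\Sigma_4$. The second case is the closest to the boundary, with a margin of about 12% in $\Sigma_4$ at $M_{h_B}=200$ GeV.

More generally, take $n_B=3$ and $M_{h_B}\le200$ GeV, and let the fermions other than $\chi$ weigh at least 1 TeV. Eq. (3) gives $\sum_iM_i^4\ge7\text{ TeV}^4$, and Eq. (12) then requires
$$M_{Z_B}>520\text{ GeV}\quad(g_B=0.15),\qquad M_{Z_B}>840\text{ GeV}\quad(g_B=0.25).\tag{13}$$
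The region with $M_{Z_B}\lesssim500$ GeV and a light Higgs, left open in Ref. [4], is therefore closed at these couplings when the extra fermions are as heavy as assumed there. It remains open only if some of them are below 1 TeV.

## V. DARK MATTER CONSTRAINTS

As in Refs. [4, 8], we take $\chi$ to be a Majorana singlet, $\theta_B$ to be small, and the abundance to follow from standard freeze-out with tree-level cross sections. We consider $M_{h_B}\lesssim1$ TeV and $M_\chi>M_{h_B}$. We also require that

- the other new particles are heavier than $1.25\,M_\chi$, so that coannihilation is negligible;
- $M_{Z_B}\le1.5\,M_\chi$, which defines the non-resonant region.

### A. The Annihilation Rate

Let $\beta$ be the DM velocity in the center-of-mass frame, and define $z=M_{Z_B}^2/4M_\chi^2$ and $k=3/n_B$. We write
$$2\beta\sigma=\frac{M_\chi^2}{16\pi v_B^4}\,F,\qquad F=F_0+F_1\beta^2+\dots$$
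The channels are $Z_Bh_B$, $h_Bh_B$, $Z_BZ_B$ and $q\bar q$. In this order, their contributions derived in the Appendix satisfy
$$F_{Z_Bh_B}\le(1-z)^3+\beta^2(1-z)\left(-\tfrac23+9z-\tfrac73z^2\right),$$
$$F_{h_Bh_B}=\tfrac32\beta^2,\qquad F_{Z_BZ_B}\le z^2+\left(\tfrac16+3z\right)\beta^2,\qquad F_{q\bar q}\le\frac{16}{27}\frac{k^2z^2}{(1-z)^2}\beta^2 .\tag{14}$$
We neglect $M_{h_B}$ in the $\beta^2$ terms, which are themselves small corrections. In the leading term it can only lower the rate.

In the non-resonant region $z\le9/16$, so that $(1-z)(3-z)\ge1$ and $z/(1-z)^2\le144/49$. For $k\le2$, the sum of the bounds in Eq. (14) has
$$F_0=1-z(1-z)(3-z)\le1-z,$$
$$F_1\le1+\tfrac{38}{3}z+\tfrac{64}{27}\cdot\tfrac{144}{49}\,z\le1+20z .$$

The thermal average involves $\sigma v_{\rm lab}=2\beta\sigma/(1+\beta^2)$, with $\langle\beta^2\rangle=3/(2x)$ and $x=M_\chi/T$ [19]. The relic density is fixed by $x_f\int_{x_f}^\infty\langle\sigma v\rangle\,dx/x^2$. This amounts to replacing $F$ by
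$$F_{\rm eff}=(1-\eta)F_0+\eta F_1,\qquad\eta=\frac{3}{4x_f}.$$
For $x_f\ge20$ we find
$$F_{\rm eff}\le1-(1-21\eta)\,z\le1 .\tag{15}$$
Thus no value of $g_B$ in this region gives a larger rate than the limit $g_B\to0$.

The condition $\Omega_\chi h^2\le0.12$ requires an effective cross section of at least $\sigma_0\simeq2.0\times10^{-26}\text{ cm}^3/\text{s}=1.7\times10^{-9}\text{ GeV}^{-2}$ [20]. Therefore
$$v_B^2\le\Lambda M_\chi,\qquad\Lambda=(16\pi\sigma_0)^{-1/2}=3.42\text{ TeV}.\tag{16}$$
As a check, the perturbative limit $M_\chi/v_B\le2\sqrt\pi$ turns this into $M_\chi\le43$ TeV. This is somewhat above the numerical value of 34 TeV in Ref. [8], as an upper bound should be.

### B. Upper Bounds on the Spectrum

The two conditions on the spectrum give $\Sigma_4\ge N_*M_\chi^4$, where
$$N_*=1+(N-1)(1.25)^4-\tfrac32(1.5)^4 .$$
By Eq. (3), $N_*\ge10.49$ for $n_B=3$ and $N_*\ge5.61$ for $n_B=3/2$. Inserting Eq. (16) in Eq. (11),
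$$N_*M_\chi^4\le29.6\,M_s\left(\Lambda M_\chi+v_0^2\right)^{3/2}.\tag{17}$$
The left-hand side grows faster with $M_\chi$ than the right-hand side. Up to a 1% correction from $v_0$, the solution is $M_\chi\le(29.6\,M_s/N_*)^{2/5}\Lambda^{3/5}$. Keeping $v_0$, for $n_B=3$ we obtain
$$\boxed{\ M_\chi\le1.7\text{ TeV}\left(\frac{M_s}{200\text{ GeV}}\right)^{2/5},\qquad v_B\le2.4\text{ TeV}\left(\frac{M_s}{200\text{ GeV}}\right)^{1/5}}\tag{18}$$
These limits depend neither on $g_B$ nor on which fermions cancel the anomalies.

The charged fermions are bounded too. A charged fermion of mass $M_{F^\pm}$ contributes $2M_{F^\pm}^4$ to $\Sigma_4$. The remaining $N-2\ge4$ Weyl fermions contribute at least $[1+3(1.25)^4]M_\chi^4=8.3\,M_\chi^4$. This exceeds the gauge term, which is at most $7.6\,M_\chi^4$. Hence
$$M_{F^\pm}^4\le14.8\,M_sv^3 .$$
Table II collects the results.

| $n_B$ | $M_{h_B}$ (GeV) | $M_\chi$ | $v_B$ | $M_{Z_B}$ | $M_{F^\pm}$ |
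|---|---|---|---|---|---|
| 3 | 200 | 1.7 | 2.4 | 2.6 | 2.6 |
| 3 | 500 | 2.5 | 2.9 | 3.7 | 3.7 |
| 3/2 | 200 | 2.2 | 2.8 | 3.3 | 2.8 |

*TABLE II. Upper bounds in TeV in the non-resonant region. The second row uses the Higgs mass of Ref. [8], where the limit on $M_\chi$ was 34 TeV.*

At the limit in the first row, $M_\chi/v_B\simeq0.7$ and the bubble extends only to $t\simeq1.75$. The bound is therefore set at weak coupling, unlike a perturbativity limit.

The other side of the resonance allows no heavier DM. For $n_B=3$ and $M_{Z_B}\ge3M_\chi$, only $h_Bh_B$ and $q\bar q$ are open, and Eq. (14) gives $F_{\rm eff}\le0.13$. The limit $g_B\le\sqrt{2\pi}/3$ of Ref. [4] implies $M_\chi/v_B\le0.84$. Then $M_\chi\le\Lambda(M_\chi/v_B)^2\sqrt{F_{\rm eff}}<0.9$ TeV.

### C. Sommerfeld Enhancement

The exchange of $h_B$ produces an attractive Yukawa potential of strength $\alpha=M_\chi^2/(4\pi v_B^2)$. The kernel of the Lippmann–Schwinger equation has supremum norm at most $\xi=\alpha M_\chi/M_{h_B}$. For $\xi<1$, the Born series bounds the s-wave enhancement by $(1-\xi)^{-2}$ at every velocity.

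Take $n_B=3$ and $M_{h_B}=200$ GeV, and neglect $v_0$. Eq. (11) gives
$$\frac{M_\chi}{v_B}\le\left(\frac{2.82\,M_{h_B}}{v_B}\right)^{1/4},\qquad\xi\le0.173\left(\frac{v_B}{M_{h_B}}\right)^{1/4}.$$
To estimate the largest possible effect, we apply the maximal enhancement to the whole rate. Eq. (16) becomes $v_B(1-\xi)\le\Lambda M_\chi/v_B$. This fails for all $v_B$ between 3.4 and 200 TeV, the range over which the estimate applies. The limits in Eq. (18) would then relax only to $v_B\le3.4$ TeV and $M_\chi\le2.2$ TeV.

## VI. FUTURE PROSPECTS

For the parameters of Ref. [4], with $M_{h_B}=200$ GeV, Eq. (18) gives
$$M_{Z_B}\le1.1\text{ TeV}\quad(g_B=0.15),\qquad M_{Z_B}\le1.8\text{ TeV}\quad(g_B=0.25)$$
in the non-resonant region. If the extra fermions are above 1 TeV, Eq. (13) bounds the same masses from below. The surviving window for $g_B=0.15$ is then $520\text{ GeV}<M_{Z_B}\le1.1$ TeV. The dijet and $t\bar t$ searches therefore have a finite target, and the high-mass part of the non-resonant region is excluded without further data.

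A discovery of the Cucuyo Higgs in the diphoton channel, together with a measurement of $M_{Z_B}$ and $g_B$, would turn Eq. (11) into an upper limit on every new fermion mass. This limit does not depend on the thermal history. In the other direction, each improvement in the direct searches for these fermions [6] raises the lower bound on $v_B$.

Eq. (18) does not cover the band $1.5<M_{Z_B}/M_\chi<3$ around the $Z_B$ resonance. In particular, we do not improve the limit $M_{Z_B}\le28$ TeV of Ref. [8], which is set by annihilation into quarks there. Nor does Eq. (18) cover coannihilation, the $h_B$ resonance, a multi-TeV $h_B$ or non-thermal production. The lifetime bound in Eq. (10) still applies in these cases, as long as the corrections of Section III D are small.

## VII. SUMMARY

We have derived a necessary condition for the vacuum of a theory with local baryon number to survive until today. It limits the fourth powers of the new fermion masses by the Higgs mass and the symmetry-breaking scale. It holds for any anomaly-free fermion sector that takes its mass from symmetry breaking, and it is sharp to within 20% in the masses when the new Higgs is light.

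The condition excludes the light-$Z_B$ benchmarks with a Cucuyo Higgs and TeV fermions. For non-resonant thermal DM with $n_B=3$ and $M_{h_B}=200$ GeV, it places the DM below 1.7 TeV and the symmetry-breaking scale below 2.4 TeV. The gauge boson and all the new charged fermions then lie below 2.6 TeV.

## APPENDIX: ANNIHILATION AMPLITUDES

We set $M_\chi=1$ and write $y=1/v_B$, $m=M_{Z_B}$ and $g=my/2$. The vertices are
$$\chi\chi Z_B:\ ig\gamma^\mu\gamma^5,\qquad\chi\chi h_B:\ -iy,\qquad h_BZ_BZ_B:\ 2im^2y\,g^{\mu\nu},\qquad q\bar qZ_B:\ \tfrac{2i}{9}kg\,\gamma^\mu .$$
Let $\Xi$ be $|\mathcal M|^2/y^4$, summed over all spins and averaged over angles. Then $F=\vartheta\,\Xi/(2s)$, where $\vartheta$ is the final momentum divided by $\sqrt s/2$. Identical final particles give a further factor $1/2$.

The incoming momenta are $\pm\mathbf p$, and $\mathbf n$ is the direction of one outgoing particle. The two-component spinors define a singlet $w=\zeta'^\dagger\zeta$ and a triplet $\mathbf j=\zeta'^\dagger\boldsymbol\sigma\zeta$, with $\sum|w|^2=2$ and $\sum j_aj_b^*=2\delta_{ab}$. The bilinears are
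$$\bar vu=-2\,\mathbf p\cdot\mathbf j,\qquad\bar v\gamma^5u=-\sqrt s\,w,\qquad\bar v\gamma^\mu u=(0,2\mathbf j),\qquad\bar v\gamma^\mu\gamma^5u=(2w,\,2i\,\mathbf p\times\mathbf j),$$
$$\bar v\gamma^0\gamma^au=-2j^a,\qquad\bar v\gamma^0\gamma^a\gamma^5u=-2p^aw .$$
The singlet terms are exact, and the triplet terms hold to first order in $\mathbf p$. The singlet and the triplet do not interfere in the spin sum.

**1. $\chi\chi\to Z_Bh_B$.** Let $q=\omega(1,\mathbf n)$ be the momentum of $h_B$, let $c$ be the cosine of the scattering angle, and let $\Delta=1-\beta^2c^2$. The three diagrams add up to
$$\mathcal M=\frac{gy}{s-m^2}\left[\Big(2m^2-\frac8\Delta\Big)\bar v\slashed\epsilon\gamma^5u-\frac4\Delta\Big(\beta^2c^2\,q\cdot\epsilon\;\bar v\gamma^5u+\beta c\,X\Big)\right],$$
$$X=\tfrac12\bar v[\slashed\epsilon,\slashed q]\gamma^5u=-2w\,\mathbf p\cdot(q^0\boldsymbol\epsilon-\epsilon^0\mathbf q)+2i(\boldsymbol\epsilon\times\mathbf q)\cdot\mathbf j .$$
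For the singlet with a longitudinal $Z_B$, the two terms in the last bracket cancel, and
$$|\mathcal M|=y^2|w|\,(4/\Delta-m^2)/\sqrt s .$$
The transverse singlet amplitude is of order $\beta^2$ and does not contribute at our order. The triplet amplitudes are, up to phases,
$$\mathcal M_L=2y^2(1+z)\,(\mathbf p\times\mathbf j)\cdot\mathbf n,\qquad\mathcal M_T=my^2\,[\boldsymbol\epsilon\times(2\mathbf p-p_n\mathbf n)]\cdot\mathbf j .$$
With $s=4/(1-\beta^2)$ and $\vartheta=1-m^2/s$, we obtain
$$F=(1-z+z\beta^2)(1-\beta^2)^2\left(1-z+\tfrac{\beta^2}{3}\right)^2+\tfrac23(1-z)(1+7z+z^2)\beta^2 .$$
Expanding in $\beta^2$ gives the first line of Eq. (14). For finite $M_{h_B}$, the leading term $(1-z)^3$ becomes $\lambda_K^{3/2}(1,z,M_{h_B}^2/4)$, where $\lambda_K$ is the Källén function. This is smaller, and it agrees with Eq. (39) of Ref. [10].

**2. $\chi\chi\to h_Bh_B$.** The $t$- and $u$-channel diagrams give $\mathcal M=y^2(2p_nj_n-4\,\mathbf p\cdot\mathbf j)$. Hence $\Xi=24\beta^2$ and $F=\frac32\beta^2$.

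**3. $\chi\chi\to Z_BZ_B$.** Let the outgoing momenta be $\pm\kappa\mathbf n$, and let $d=s/2-m^2=s/4+\kappa^2$. Including $h_B$ exchange,
$$\frac{\mathcal M}{g^2}=\frac{\bar v\slashed\epsilon_2(\slashed p_1-\slashed k_1-1)\slashed\epsilon_1u}{d-2\kappa p_n}+\frac{\bar v\slashed\epsilon_1(\slashed p_1-\slashed k_2-1)\slashed\epsilon_2u}{d+2\kappa p_n}+\frac{8}{s}\,\epsilon_1\cdot\epsilon_2\,\bar vu .$$
To our order, the singlet produces only the two states with orthogonal transverse polarizations. For these,
$$|\mathcal M|=4g^2\kappa|w|\,\frac{d-4p_n^2}{d^2-4\kappa^2p_n^2}\le\frac{4g^2\kappa|w|}{d}.$$
At rest this reproduces Eq. (40) of Ref. [10]. Since $d\ge\sqrt s\,\kappa$, the singlet contributes at most $z^2$ to $F$.

For the triplet, let $\mathbf e$, $\mathbf e_1$ and $\mathbf e_2$ be transverse polarization vectors, and let subscripts denote components along them. To first order in $\mathbf p$,
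$$\mathcal M_{LL}=y^2\,(m^2\,\mathbf p\cdot\mathbf j-2p_nj_n),\qquad\mathcal M_{LT}=y^2m\Big(p_nj_e+\frac{m^2}{d}\,p_ej_n\Big),$$
$$\mathcal M_{TT}=\frac{y^2m^2}{d}\left[p_{e_1}j_{e_2}+p_{e_2}j_{e_1}+\mathbf e_1\cdot\mathbf e_2\Big(\frac{2\kappa^2}{d}\,p_nj_n-m^2\,\mathbf p\cdot\mathbf j\Big)\right].$$
Summing over polarizations,
$$\frac{\Xi}{\beta^2}=\frac23(4-4m^2+3m^4)+\frac83m^2\Big(1+\frac{m^4}{d^2}\Big)+\frac{4m^4}{3d^2}\left[2+d^2+m^4+\Big(\frac{2\kappa^2}{d}-m^2\Big)^2\right].$$
For $m\le1$ one has $d\ge1$ and $|2\kappa^2/d-m^2|\le1$. The three terms are then at most $8/3$, $16m^2/3$ and $20m^2/3$. With $\vartheta\le1$, the triplet contributes at most $(\frac16+3z)\beta^2$ to $F$. We keep both overestimates for $m>1$, where this channel is Boltzmann suppressed.

**4. $\chi\chi\to q\bar q$.** Only the spatial axial current contributes. For each color and flavor of a massless quark,
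$$\sum|\mathcal M|^2=\frac{256}{3}\,\beta^2\,\frac{g^2(2kg/9)^2}{(4-m^2)^2}$$
after the angular average. The 18 quark states give $\Xi=\frac{128}{27}k^2\beta^2z^2/(1-z)^2$, and $F=\Xi/8$ is the last entry of Eq. (14). Quark masses lower this rate.
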